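\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ind}{\mathbf 1_{\{u>0\}}}

\title{\textbf{A short proof of the phase diagram of the\\ Keller--Segel model with volume exclusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Chen, Wang, Wang and Zhang described how the steady states of the one-dimensional Keller--Segel model with quadratic diffusion depend on the chemosensitivity, and ordered the symmetric ones by energy. We give a short proof of both theorems. The gradient of the chemoattractant solves a linear equation whose coefficient jumps at most once between consecutive zeros. Hence every steady state with vacuum is a chain of explicit half-bumps, each labelled by the length of its vacuum. Existence, uniqueness and counting reduce to the monotonicity of one elementary function, and the energies can be compared by inspection.
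\end{abstract}

\section{Introduction and main results}

Cells that follow a chemical signal of their own making tend to aggregate \cite{KS}. When they also repel one another at short range, their density diffuses quadratically \cite{Ol}. This volume exclusion prevents blow-up \cite{CC} and allows equilibria in which dense regions alternate with empty ones.

In the whole space, stationary densities are radially decreasing up to translation \cite{CHVY}. A bounded interval carries many more. Natalini, Ribot and Twarogowska \cite{NRT} computed the boundary half-bump and the central bump. Berthelin, Chiron and Ribot \cite{BCR} found continuous families with several bumps, bounded the number of bumps by the length of the interval, and compared energies; see the summary in \cite[Section 2]{TNR}. Carrillo, Chen, Wang, Wang and Zhang \cite{CCWWZ} extended these results to a full bifurcation diagram. Radial solutions in a disk are treated in \cite{CKW}.

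The system studied in \cite{CCWWZ} is
\begin{equation}\label{evol}
\begin{cases}
u_t=(uu_x-\chi uv_x)_x,\quad v_t=v_{xx}-v+u,&x\in(0,L),\ t>0,\\
u_x=v_x=0,&x=0,L,\ t>0,
\end{cases}
\end{equation}
with $\chi>0$ and non-negative initial data. It conserves the mass $M=\int_0^Lu\,dx>0$. Its steady states are the pairs $(u,v)\in C[0,L]\times C^2[0,L]$ with
\begin{equation}\label{stat}
\begin{cases}
(uu_x-\chi uv_x)_x=0,\quad v_{xx}-v+u=0,&x\in(0,L),\\
u_x=v_x=0,&x=0,L,\\
u\ge0,\quad v>0,\quad \int_0^Lu\,dx=M.
\end{cases}
\end{equation}
The first equation and the boundary conditions mean that the flux vanishes: $\frac12(u^2)_x=\chi uv_x$ in the sense of distributions. The constant solution is $(\bar u,\bar v)=(M/L,M/L)$. We write
\[
\chi_k=1+\Big(\frac{k\pi}{L}\Big)^2\quad(k\geq1),\qquad \omega=\sqrt{\chi-1}\quad(\chi>1).
\]

We shall see that a nonconstant solution has finitely many maximal intervals on which $v$ is monotone, and that $u$ forms a single monotone arc on each. These pieces are its \emph{half-bumps}. A solution \emph{has vacuum} if $u$ vanishes on an interval of positive length; this is what ``compact support'' means in \cite{CCWWZ}. A solution with vacuum is a \emph{similar-bump} solution if it arises from one half-bump by successive reflections. It is \emph{asymmetric} if it is neither similar-bump nor invariant under $x\mapsto L-x$. The main theorem of \cite{CCWWZ} is the following.

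\begin{theorem}\label{main}
Fix $M>0$. If $\chi\notin\{\chi_j\}_{j\ge1}$, every nonconstant solution of \eqref{stat} has vacuum. If $\chi<\chi_{k+1}$, it has at most $k$ half-bumps. In addition:
\begin{enumerate}
\item If $\chi<\chi_1$, then $(\bar u,\bar v)$ is the only solution of \eqref{stat}. It attracts all solutions of \eqref{evol} of mass $M$ exponentially fast (see Theorem \ref{conv}).

\item If $\chi=\chi_k$, the pairs
\begin{equation}\label{cosine}
(u_k^\epsilon,v_k^\epsilon)=(\bar u,\bar v)+\epsilon(\chi_k,1)\cos\frac{k\pi x}{L},\qquad|\epsilon|\le\frac{\bar u}{\chi_k},
\end{equation}
solve \eqref{stat}. They are strictly positive on $[0,L]$ when $|\epsilon|<\bar u/\chi_k$.

\item If $\chi>\chi_1$, the equation $\frac1\omega\tan\omega l^*=\tanh(l^*-L)$ has exactly one root $l^*$ in $(\frac{\pi}{2\omega},\frac\pi\omega)\subset(0,L)$. The nonconstant monotone solutions of \eqref{stat} are precisely
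\begin{equation}\label{half}
(u,v)(x)=\begin{cases}
\mathcal A\big(\cos\omega x-\cos\omega l^*,\ \frac1\chi\cos\omega x-\cos\omega l^*\big),&0\le x\le l^*,\\
\big(0,\ \mathcal B\cosh(x-L)\big),&l^*\le x\le L,
\end{cases}
\end{equation}
and its reflection $(u,v)(L-x)$, where
\[
\mathcal A=\frac{M}{\frac1\omega\sin\omega l^*-l^*\cos\omega l^*},\qquad
\mathcal B=\frac{M(\frac1\chi-1)}{(\frac1\omega\tan\omega l^*-l^*)\cosh(l^*-L)}.
\]
For $\chi_1<\chi<\chi_2$ there is no other nonconstant solution.

\item Let $k\ge2$. Similar-bump solutions with $k$ half-bumps exist if and only if $\chi>\chi_k$. There are then exactly two, the pairs $(u_k^\pm,v_k^\pm)$ in \eqref{similar}. Moreover, for $\chi>\chi_k$ and each $m=2,\dots,k$, problem \eqref{stat} has the solutions $(u_m^\pm,v_m^\pm)$ and infinitely many asymmetric solutions with $m$ half-bumps.
\end{enumerate}
\end{theorem}

The second result of \cite{CCWWZ} concerns the free energy of \eqref{evol},
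\[
\mathcal E(u,v)=\frac1\chi\int_0^Lu^2\,dx+\int_0^L(v_x^2+v^2-2uv)\,dx.
\]

\begin{theorem}[Energy hierarchy]\label{energy}
Let $k\ge1$ and $\chi>\chi_k$. For $m\le k$ let $(u_m,v_m)$ be either similar-bump solution with $m$ half-bumps, the case $m=1$ being \eqref{half} or its reflection. Then
\[
\mathcal E(u_1,v_1)<\mathcal E(u_2,v_2)<\dots<\mathcal E(u_k,v_k)<\mathcal E(\bar u,\bar v).
\]
\end{theorem}

Our contribution is the proof. In \cite{CCWWZ} the families are built one at a time from an ansatz. The free boundary is a root of a transcendental equation whose other roots must be discarded. The asymmetric solutions need a further matching condition, and part of their description comes from \cite{BCR}. The energies are compared by differentiating the root implicitly and following the signs of three nested auxiliary functions.

Here we start from an arbitrary solution and use the linear equation for $v_x$. We label a half-bump by the length $b$ of its vacuum, which makes its total length an explicit increasing function of $b$. We scale it so that $v=1$ at its lower end, which lets half-bumps of different lengths fit together without any matching. The half-bump formula goes back to \cite{NRT}, and the Lyapunov functional of Section 2 is that of \cite{CCWWZ}. Nodal arguments and time maps are classical; see \cite{Sch} for their use in chemotaxis with non-degenerate diffusion. No result of these papers is assumed.

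Section 2 derives the linear equation and proves statements 1 and 2 of Theorem \ref{main}. Section 3 lists all solutions with vacuum and reads off the remaining statements. Section 4 proves Theorem \ref{energy}.

\section{The Uniform Density: Bifurcations and Stability}

Integrals without limits are over $(0,L)$, and $\|\cdot\|_p$ is the norm of $L^p(0,L)$. We use Poincar\'e's inequality $\|f_x\|_2\ge\frac\pi L\|f\|_2$, valid when $f$ has mean zero or vanishes at both endpoints.

\begin{lemma}\label{linear}
Let $(u,v)$ be a nonconstant solution of \eqref{stat} and $w=v_x$. Then $u$ and $w_x$ are Lipschitz, and almost everywhere
\begin{equation}\label{w}
u_x=\chi\ind w,\qquad w_{xx}=(1-\chi\ind)\,w .
\end{equation}
The zeros of $w$ in $[0,L]$ are simple, hence finite in number, and $\chi\ge\chi_1$.
\end{lemma}

\begin{proof}
As the flux vanishes, $(\sqrt{u^2+\eta})_x=\chi uw/\sqrt{u^2+\eta}$ for $\eta>0$. Letting $\eta\to0$ gives the first equation by dominated convergence. Differentiating $w_x=v-u$ gives the second. We have $w\not\equiv0$, since otherwise $u=v$ is constant. By uniqueness for linear equations with bounded coefficients, $w$ and $w_x$ have no common zero. Finally, $w(0)=w(L)=0$, so testing the second equation with $w$ yields
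$(\frac\pi L)^2\|w\|_2^2\le\|w_x\|_2^2\le(\chi-1)\|w\|_2^2$.
\end{proof}

This proves the uniqueness in statement 1. Statement 2 is a direct check: for $\chi=\chi_k$ the pair \eqref{cosine} has $u-\chi v$ constant, $v-v_{xx}=u$, mass $M$, $\min u=\bar u-|\epsilon|\chi_k$ and $\min v=\bar u-|\epsilon|>0$.

We turn to the evolution. A \emph{weak solution} of \eqref{evol} is a non-negative pair such that, for each $T>0$, $u$ is bounded on $(0,L)\times(0,T)$, both $u^2$ and $v$ lie in $L^2(0,T;H^1)$, and
\[
\frac d{dt}\int u\varphi=-\int\Big(\tfrac12(u^2)_x-\chi uv_x\Big)\varphi_x,\qquad
\frac d{dt}\int v\varphi=-\int\big(v_x\varphi_x+(v-u)\varphi\big)
\]
for all $\varphi\in H^1(0,L)$, as distributions in $t$. For the existence theory see \cite{ISY}. We use only this definition, and in particular no bound on $u$ that is uniform in $T$.

By the definition, $u_t\in L^2(0,T;(H^1)^*)$, so $u$ is weakly continuous in time in $L^p$ for $p<\infty$. By the $L^2$ theory of the heat equation, $v\in H^1(s,T;L^2)\cap L^2(s,T;H^2)$ for $0<s<T$, with $v_x=0$ at $x=0,L$. One may take $s=0$ if $v(\cdot,0)\in H^1$. We also recall the chain rule (cf.\ \cite{AL})
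\begin{equation}\label{chain}
\frac d{dt}\int\Phi(u)=\langle u_t,\Phi'(u)\rangle\qquad\text{for convex }\Phi\in C^1\text{ with }\Phi'(u)\in L^2(0,T;H^1).
\end{equation}
It holds because, by convexity, the difference quotient of $\int\Phi(u)$ lies between the pairings of $(u(t+h)-u(t))/h$ with $\Phi'(u(t))$ and with $\Phi'(u(t+h))$. Both converge to the right-hand side in $L^1_{\rm loc}$.

\begin{theorem}\label{conv}
Let $0<\chi<\chi_1$ and $1\le p<\infty$. For every weak solution of mass $M$ there are $C,\delta>0$ such that
\[
\|u(\cdot,t)-\bar u\|_p+\|v(\cdot,t)-\bar v\|_{H^1}\le Ce^{-\delta t}
\]
for $t\ge1$, and for $t\geq0$ if $v(\cdot,0)\in H^1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the entropy identity.} For $\eta>0$, the functions $u_\eta=\max(u,\eta)$ and $\ln u_\eta$ are Lipschitz functions of $u^2$. So \eqref{chain} applies to $\Phi_\eta(s)=\int_0^s\ln\max(r,\eta)\,dr$ and gives
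\[
\frac d{dt}\int\Phi_\eta(u)=-\int(u_\eta)_x^2+\chi\int(u_\eta)_xv_x .
\]
As $\eta\to0$, $\Phi_\eta(s)\to s\ln s-s$ uniformly, and Young's inequality bounds $(u_\eta)_x$ in $L^2((0,L)\times(0,T))$. Thus $u_x$ belongs to this space, and $(u_\eta)_x=\mathbf 1_{\{u>\eta\}}u_x\to u_x$ in it. In the limit,
$\frac d{dt}\int u\ln u=-\int u_x^2+\chi\int u_xv_x$.

\emph{Step 2: decay.} Put
\[
\mathcal F=\int u\ln\frac u{\bar u}+\frac\chi2\int v_x^2,\qquad
\mathcal D=\int u_x^2+\chi\int(v_{xx}^2+v_x^2).
\]
Step 1 and the $v$-equation tested with $-\chi v_{xx}$ give $\mathcal F'=-\mathcal D+2\chi\int u_xv_x$. By Poincar\'e's inequality,
$\mathcal D\ge\|u_x\|_2^2+\chi\chi_1\|v_x\|_2^2\ge2\sqrt{\chi\chi_1}\int u_xv_x$, so
\[
\mathcal F'\le-\big(1-\sqrt{\chi/\chi_1}\,\big)\mathcal D .
\]
The Csisz\'ar--Kullback--Pinsker inequality (on the left) and $\ln s\le s-1$ (in the middle) give
\[
\frac{\|u-\bar u\|_1^2}{2M}\le\int u\ln\frac u{\bar u}\le\frac{\|u-\bar u\|_2^2}{\bar u}\le\frac{L^2}{\pi^2\bar u}\|u_x\|_2^2 .
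\]
Hence $0\le\mathcal F\le C\mathcal D$. It follows that $\int_1^\infty\mathcal D\,dt<\infty$ and that $\mathcal F$, $\|u-\bar u\|_1$ and $\|v_x\|_2$ decay exponentially. So does $\|v-\bar v\|_{H^1}$, because $\frac d{dt}\int(v-\bar v)=-\int(v-\bar v)$.

\emph{Step 3: higher norms.} Let $q=2p$. Since $\|v_x\|_\infty^2\le L\|v_{xx}\|_2^2\le C\mathcal D$, \eqref{chain} and Young's inequality give
\[
\frac d{dt}\int u^q=q(q-1)\int u^{q-1}(\chi u_xv_x-u_x^2)\le C\|v_x\|_\infty^2\int u^{q-1}\le C\mathcal D\Big(1+\int u^q\Big).
\]
By Gronwall's lemma $\|u\|_q$ is bounded on $[1,\infty)$. Interpolation between $L^1$ and $L^q$ now gives the claim for almost every $t\geq1$, and weak continuity extends it to every $t\geq 1$. If $v(\cdot,0)\in H^1$, both norms are bounded on $[0,1]$.
\end{proof}

\section{Bump Solutions}

By Lemma \ref{linear} we may assume $\chi\ge\chi_1>1$ from now on.

\subsection{Half-bumps}

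For $b\ge0$ define
\[
l(b)=\frac{\pi-\arctan(\omega\tanh b)}{\omega},\qquad\Lambda(b)=b+l(b).
\]
The function $l$ is strictly decreasing, and $l(b)$ is the only solution of
\begin{equation}\label{match}
\tan\omega l=-\omega\tanh b,\qquad \frac\pi2<\omega l\le\pi .
\end{equation}
For $b>0$ we have $\Lambda'(b)=1-(\cosh^2b+\omega^2\sinh^2b)^{-1}>0$. Therefore
\begin{equation}\label{bij}
\Lambda\text{ is an increasing bijection from }[0,\infty)\text{ onto }[\pi/\omega,\infty).
\end{equation}
With $l=l(b)$, $\Lambda=\Lambda(b)$ and $A_b=-\chi\cosh b/(\omega^2\cos\omega l)>0$, set
\begin{equation}\label{profile}
(U_b,V_b)(y)=\begin{cases}
A_b\big(\cos\omega y-\cos\omega l,\ \frac1\chi\cos\omega y-\cos\omega l\big),&0\le y\le l,\\
\big(0,\ \cosh(\Lambda-y)\big),&l\le y\le\Lambda.
\end{cases}
\end{equation}
By \eqref{match}, both lines give $U_b=0$, $V_b=\cosh b$ and $V_b'=-\sinh b$ at $y=l$. The function $V_b$ decreases strictly, and $U_b'=V_b'=0$ at both ends. Directly from \eqref{profile},
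\begin{equation}\label{prop}
V_b''=V_b-U_b,\qquad U_b=\chi(V_b-\cosh b)_+,\qquad (U_b,V_b)(\Lambda)=(0,1),
\end{equation}
and the mass of the profile is
\begin{equation}\label{mass}
\mu(b):=\int_0^{\Lambda}U_b\,dy=A_b\Big(\frac1\omega\sin\omega l-l\cos\omega l\Big)=\frac{\chi}{\omega^2}(l+\tanh b)\cosh b .
\end{equation}

By Lemma \ref{linear}, the zeros of $v_x$ cut $[0,L]$ into finitely many intervals on which $v$ alternately increases and decreases. Call the endpoint of such an interval where $v$ is larger its \emph{top}, and the other its \emph{bottom}.

\begin{lemma}\label{piece}
Let $I$ be one of these intervals for a nonconstant solution, and let $y$ be the distance to its top. There are $b,c\ge0$ with $bc=0$, and $B>0$, such that
\[
|I|=\Lambda(b),\qquad(u,v)=(c,c)+B\,(U_b,V_b)(y)\quad\text{on }I.
\]
\end{lemma}

\begin{proof}
After a translation and a reflection, $I=[0,\ell]$ and $w=v_x<0$ inside $I$. By \eqref{w}, $u$ is non-increasing on $I$, and $u(0)=v(0)-w_x(0)>0$. So for some $l\in(0,\ell]$ we have $u>0$ on $[0,l)$ and $u=0$ on $(l,\ell]$. Put $b=\ell-l$, $c=u(\ell)$ and $B=w_x(\ell)>0$. Clearly $bc=0$. Solving \eqref{w} from the two ends of $I$ gives
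\[
w=-C\sin\omega x\ \text{ on }[0,l],\qquad w=-B\sinh(\ell-x)\ \text{ on }[l,\ell].
\]
The sign of $w$ forces $C>0$ and $\omega l\le\pi$. The values of $w$ and $w_x$ at $l$ give, also when $b=0$,
\[
C\sin\omega l=B\sinh b,\qquad-C\omega\cos\omega l=B\cosh b .
\]
Hence \eqref{match} holds, so $l=l(b)$ and $\ell=\Lambda(b)$. Also $C=BA_b\omega/\chi$, that is, $w=BV_b'$. Thus $v-BV_b$ is constant. Since $u=v-v_{xx}$ and $U_b=V_b-V_b''$, the function $u-BU_b$ equals the same constant, and its value at $\ell$ is $c$.
\end{proof}

\subsection{Chains of half-bumps}

Take $b_1,\dots,b_m\ge0$ with
\begin{equation}\label{length}
\Lambda(b_1)+\dots+\Lambda(b_m)=L,
\end{equation}
and cut $[0,L]$ into consecutive intervals of these lengths. Label their endpoints alternately as tops and bottoms, beginning with either label. Suppose that $b_j=b_{j+1}$ whenever the $j$th and $(j+1)$st intervals share a top. On the $j$th interval put
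\[
(u,v)=B\,(U_{b_j},V_{b_j})(y),\qquad B=\frac{M}{\mu(b_1)+\dots+\mu(b_m)},
\]
where $y$ is the distance to its top. We call this pair a \emph{chain}.

\begin{proposition}\label{class}
\begin{enumerate}
\item[(i)] If a nonconstant solution has $m$ half-bumps, then $\chi\ge\chi_m$. It has vacuum if and only if $\chi>\chi_m$.
\item[(ii)] The solutions with vacuum are exactly the chains in which some $b_j$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Lemma \ref{piece} assigns a triple $(b_j,c_j,B_j)$ to each interval, and \eqref{length} holds. By \eqref{bij}, $L\ge m\pi/\omega$, which is the inequality $\chi\ge\chi_m$. It is strict exactly when some $b_j$ is positive, that is, when there is vacuum.

(ii) In a chain, neighbouring pieces are mirror images at a top, and both equal $(0,B)$ at a bottom. Their derivatives vanish at all endpoints. So $u$ is continuous and $v$ is $C^1$. By \eqref{prop}, $v_{xx}=v-u$, so $v$ is $C^2$, and $u(u-\chi v)_x=0$ except at finitely many points. Hence a chain solves \eqref{stat}.

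Conversely, take a solution with vacuum. Two intervals with a common bottom have the same $c$ and $B$, because these are the values of $u$ and $v-u$ there. On two intervals with a common top $x_0$, Lemma \ref{piece} and \eqref{prop} give $u=(\chi v+\lambda)_+$ with the same constant $\lambda=u(x_0)-\chi v(x_0)$. Thus $v_{xx}=v-(\chi v+\lambda)_+$ on both, and $v_x(x_0)=0$. The right-hand side is Lipschitz in $v$, so by uniqueness the two pieces are mirror images and have the same triple. Therefore $c_j$ and $B_j$ do not depend on $j$. Some $b_j$ is positive, so $c_j=0$, and the solution is a chain.
\end{proof}

Part (i) proves the two opening assertions of Theorem \ref{main}.

\subsection{Similar-bumps}

Let $k\ge1$. By Proposition \ref{class}(ii), a similar-bump solution with $k$ half-bumps is a chain with $b_1=\dots=b_k>0$. Condition \eqref{length} then reads $\Lambda(b_1)=L/k$. By \eqref{bij} it has a positive root if and only if $L/k>\pi/\omega$, that is, $\chi>\chi_k$. The root is unique, and we denote it by
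\[
\beta_k=\Lambda^{-1}(L/k).
\]
The only remaining choice is whether $0$ is a top or a bottom. This gives exactly two solutions,
\begin{equation}\label{similar}
(u_k^\pm,v_k^\pm)(x)=\frac{M}{k\,\mu(\beta_k)}\,(U_{\beta_k},V_{\beta_k})\big(\operatorname{dist}(x,S_k^\pm)\big),
\end{equation}
where $S_k^+$ and $S_k^-$ are the sets of even and of odd multiples of $L/k$. Since $\chi>\chi_k$ implies $\chi>\chi_m$ for $m\le k$, the assertions on similar-bumps in statement 4 follow.

Statement 3 is the case $k=1$. Let $\chi>\chi_1$, so that $\pi/\omega<L$. By \eqref{match}, a number $l^*\in(\frac\pi{2\omega},\frac\pi\omega)$ satisfies $\frac1\omega\tan\omega l^*=\tanh(l^*-L)$ if and only if $l^*=l(b)$ for $b=L-l^*$. This says that $\Lambda(b)=L$, so the only root is $l^*=L-\beta_1$. By \eqref{mass}, $(u_1^+,v_1^+)$ is \eqref{half}, with $\mathcal B=M/\mu(\beta_1)$ and $\mathcal A=\mathcal BA_{\beta_1}$, and $(u_1^-,v_1^-)$ is its reflection. A nonconstant solution has a single half-bump if it is monotone, and also if $\chi<\chi_2$ by Proposition \ref{class}(i). As $\chi>\chi_1$, it then has vacuum, so it is one of $(u_1^\pm,v_1^\pm)$.

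\begin{remark}
The height $U_b(0)=\chi\omega^{-2}(1+|\cos\omega l(b)|^{-1})\cosh b$ increases strictly with $b$, and all pieces of a chain share the factor $B$. So a solution with vacuum is similar-bump exactly when its half-bumps have equal heights, which is the other description used in \cite{CCWWZ}.
\end{remark}

\subsection{Asymmetric multi-bump solutions}

Let $m\ge2$ and $\chi>\chi_m$, and take any $s\in(\pi/\omega,L/m)$. By \eqref{bij} there are positive $b_j$ with
\[
\Lambda(b_1)=s,\qquad\Lambda(b_2)=\dots=\Lambda(b_m)=\frac{L-s}{m-1}.
\]
Label $0$ as a top. The first two intervals then meet at a bottom, so these data define a chain with $m$ half-bumps. Its first interval is shorter than its last, so it is asymmetric. Different values of $s$ give different solutions, since $s$ is the first positive zero of $v_x$. This completes the proof of Theorem \ref{main}.\qed

\section{The Energy Hierarchy}

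\begin{proof}[Proof of Theorem \ref{energy}]
At a steady state $\int(v_x^2+v^2)=\int uv$, so $\mathcal E=\int u\,(u/\chi-v)$. In particular,
\[
\bar{\mathcal E}:=\mathcal E(\bar u,\bar v)=-\frac{\omega^2M^2}{\chi L}<0 .
\]
For $(u_m,v_m)$ write $b=\beta_m$, $l=l(b)$ and $B=M/(m\mu(b))$. By \eqref{prop}, $u_m/\chi-v_m=-B\cosh b$ wherever $u_m>0$. Using \eqref{mass} and $L=m(l+b)$, we obtain
\[
\mathcal E(u_m,v_m)=-MB\cosh b=\bar{\mathcal E}\,\frac{l+b}{l+\tanh b}
=\bar{\mathcal E}\Big(1+\frac{b\coth b-1}{l(b)\coth b+1}\Big).
\]
For $b>0$, the numerator of the last fraction is positive and strictly increasing, because $\tanh$ is strictly concave with slope $1$ at $0$. The denominator is positive and decreasing, because $l$ and $\coth$ are. Since $\beta_1>\beta_2>\dots>\beta_k>0$ by \eqref{bij}, and $\bar{\mathcal E}<0$, the theorem follows.
\end{proof}

\end{document}
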